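\documentclass[11pt]{article}
\usepackage{times,amsmath,amsfonts,amssymb}
\usepackage[a4paper]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newenvironment{proof}{\noindent{\bf Proof}.}{\hfill$\Box$\medskip}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\EE}{\mathbf{E}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\One}{\mathbf{1}}
\newcommand{\ut}{{\tilde u}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ee}{\mathrm{e}}

\begin{document}

\title{The exact range of the functional central limit theorem in equilibrium
for shortest-of-$L$ routing}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{small}
\noindent{\bf Abstract}.
Each of $N$ queues is served at unit rate. Customers arrive at rate $N\rho$, and each enters
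the shortest of $L\ge2$ sampled queues. For fixed $\rho<1$, Graham proved a functional central
limit theorem (CLT) in equilibrium, in the weak topology of a Hilbert space with geometric
weights. We find the exact range of this theorem, both in the weights and in the load.
At fixed load it holds in the norm topology, for every weight for which the limit exists.
When $\rho$ varies with $N$ and stays away from $0$, it holds if and only if
$N(1-\rho)\to\infty$. If in addition $\rho\to1$, the fluctuations have size
$(N(1-\rho))^{-1/2}$ and are driven by one real Ornstein-Uhlenbeck (OU) process.
In this whole range we obtain exact asymptotics for the mean-square error and for the bias of
the mean-field approximation. The latter confirms a conjecture of Gast, up to a small periodic
factor which cannot be removed. When $N(1-\rho)$ has a finite limit, we obtain instead a nonlinear
diffusion, extending a recent theorem of Kalimulina, or a reflected Brownian motion.
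The main tool is an energy estimate for the fluxes between levels, which is uniform in the load.

\end{small}
\bigskip\hrule

\section{Introduction}

\subsection{Preliminaries}

The network has $N$ single server queues, with infinite buffers and exponential services of
mean~$1$. Customers arrive in a Poisson stream of rate $N\rho$, where $0<\rho<1$. Each one samples
$L$ distinct queues uniformly, and enters a uniformly chosen shortest queue of the sample.
The integer $L\ge2$ is fixed. All statements and proofs also apply to sampling with replacement.
The network is \emph{always in equilibrium}.

Let $X^N_i(t)$ be the length of queue $i$. The tails and the mean of the empirical measure are
\[
R^N_t(k)=\frac1N\sum_{i=1}^N\One_{X^N_i(t)\ge k}\,,\qquad
m^N_t=\frac1N\sum_{i=1}^N X^N_i(t)=\sum_{k\ge1}R^N_t(k)\,.
\]
Their mean-field approximations, and the fluctuation process, are
\[
\ut(k)=\rho^{(L^k-1)/(L-1)},\qquad \tilde m=\sum_{k\ge1}\ut(k)\,,\qquad
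Z^N=\sqrt N\,(R^N-\ut)\,.
\]
The load may depend on $N$, and $\ut$ then depends on $N$ too. We write
\[
\eps=1-\rho\,,\qquad \Delta=N\eps\,,
\]
so that $\Delta$ is the spare capacity of the whole network.

\subsection{Previous results: fixed load and heavy traffic}

At fixed load $R^N$ converges to $\ut$, see Vvedenskaya et al.~\cite{VDK},
Mitzenmacher~\cite{Mit} and Graham~\cite{Gr00}. For a positive sequence $w$, let $L_2(w)$ be
the Hilbert space with squared norm $\sum_{k\ge1}x(k)^2/w(k)$. With $x(0)=0$, set
\[
\KK x(k)=L\rho^{L^{k-1}}x(k-1)-\bigl(L\rho^{L^k}+1\bigr)x(k)+x(k+1)\,,\qquad
\pi(k)=\rho^{-1}L^{k-1}\ut(k)\,.
\]
Let $B=(B(k))_{k\ge1}$ consist of independent Brownian motions with variances
$2(\ut(k)-\ut(k+1))$ per unit time, and consider the equation
\begin{equation}\label{ou}
Z_t=Z_0+\int_0^t\KK Z_s\,ds+B_t\,.
\end{equation}

\begin{thm}[Graham \cite{Gr05}, Theorems 2.11 and 2.14]\label{graham}
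Let $\rho$ be fixed.\\
(a) For $w=\pi$ or $w=(\rho^k)_{k\ge1}$, there is a unique (in law) stationary solution $Z$ of
\eqref{ou} in $L_2(w)$, and $Z_0$ has the law of $\int_0^\infty\ee^{\KK t}dB_t$.\\
(b) For $w=(\rho^k)_{k\ge1}$, $Z^N$ converges in law to $Z$ in $\DD(\RR_+,L_2(w))$, where $L_2(w)$
has its weak topology.
\end{thm}

This is the theorem we improve, and we shall use only part (a). Still at fixed load,
Luczak and Norris~\cite{LN} and Budhiraja and Friedlander~\cite{BF} give diffusion
approximations over finite horizons. Luczak and McDiarmid~\cite{LM} and Gast~\cite{Gast}
give rates of convergence for expectations in equilibrium.

Now let $\eps$ be of order $N^{-\alpha}$, with $L$ still fixed. Eschenfeldt and Gamarnik~\cite{EG}
study the transient behavior of short queues. In equilibrium, the results we know of are
the following.
\begin{itemize}
\item For $L=2$, Ying~\cite{Ying} justifies the approximation by $\ut$ when $\alpha<1/5$.
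With buffers of size $O(\log N)$, Hairi, Liu and Ying~\cite{HLY} reach $\alpha<1/4$, and they find the
leading term of the mean-square error when $\alpha<1/18$. On numerical grounds,
Gast~\cite{Gast} conjectured that the bias $\EE m^N-\tilde m$ behaves like $1/(2\Delta)$.
\item For $\eps=1/N$, Kalimulina~\cite{Kal} proves that the centered mean converges to a
nonlinear diffusion. She also shows that the mean determines the empirical measure, at fixed times
in equilibrium and in a time-integrated sense. Her model allows modulated service rates and
non-stationary starts.
\item For $\alpha>3$, Hurtado-Lange and Maguluri~\cite{HLM} prove that $\Delta m^N_0$ is
asymptotically exponential.
\end{itemize}
These results leave out $1/4\le\alpha<1$ and $1<\alpha\le3$, and none of them is a CLT in heavy traffic.
The behavior is different when $L\to\infty$, see \cite{BBD,BL,VCM}.

\subsection{The outline of this paper}

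Section~\ref{sres} states the results. Section~\ref{sent} gives balance equations and an entropy
bound valid at every load. Section~\ref{slight} treats loads bounded away from $1$.

In heavy traffic, $R^N$ looks like a front whose position moves slowly. Section~\ref{stight}
bounds the width and the position of this front. Section~\ref{scol} is the core of the paper. It shows
that $R^N$ is within $O(N^{-1/2})$ of a one-parameter family of fronts, an error which is negligible
on the scale $\Delta^{-1/2}$ of the position. Section~\ref{sproof} deduces the limit theorems.

Several ingredients have precedents. This family of fronts, and an entropy bound close to
Lemma~\ref{ent}, appear in~\cite{Kal}. The potential in Lemma~\ref{spread} is that of Peres, Talwar and
Wieder~\cite{PTW}, and its expectation is bounded for the present model in~\cite{Kal}. Our slow variable
resembles an approximate eigenvector of Brightwell and Luczak~\cite{BL}. The estimate in
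Lemma~\ref{energy} is modeled on the energy method for viscous shocks, see Goodman~\cite{Goo}.

\section{The functional limit theorems}\label{sres}

Limits are taken along any sequence of pairs $(N,\rho)$ with $N\to\infty$. Convergence in law is
denoted by $\Rightarrow$. From now on all sequence spaces carry their \emph{norm} topologies.

\subsection{The functional CLT for loads bounded away from 1}

\begin{thm}\label{light}
Let $w$ be any positive sequence.\\
(a) Let $\rho$ be fixed. If $\sum_k\ut(k)/w(k)<\infty$, then $Z^N\Rightarrow Z$ in
$\DD(\RR_+,L_2(w))$. Otherwise the variables $\Vert Z^N_0\Vert_{L_2(w)}$ are not tight.\\
(b) Let $\rho$ converge in $(0,1)$ and $\sum_k1/w(k)<\infty$. Then
$Z^N/\sqrt{\ut}\Rightarrow Z/\sqrt{\ut}$ in $\DD(\RR_+,L_2(w))$, where the division is termwise and
the right-hand side is taken at the limiting load.
\end{thm}

Part (a) applies to $w=\pi$, for which $\KK$ is self-adjoint. This space was set aside in
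\cite{Gr05} as being too strong. The bound (1.3) there does show that $Z^N_0$ has infinite
second moment in $L_2(\pi)$, but this does not prevent convergence in law.

\subsection{The functional limit theorems in heavy traffic}

\subsubsection*{The fronts}

Let $\rho\to1$, and for real $x$ set
\[
U(x)=\exp(-L^x)\,,\quad g(x)=L^xU(x)\,,\quad
S(x)=\sum_{j\in\ZZ}g(j-x)\,,\quad S_2(x)=\sum_{j\in\ZZ}L^{j-x}g(j-x)\,.
\]
Define $\tilde x$ by $L^{-\tilde x}=\log(1/\rho)/(L-1)$. Then
$\ut(k)=\exp(L^{-\tilde x})\,U(k-\tilde x)$, which is a front located at $\tilde x=\log_L(1/\eps)+O(1)$.

When $\liminf\Delta>0$ we set $k_*=\lfloor\tilde x\rfloor$, and assume that
$\vartheta_N=\tilde x-k_*$ converges to some $\vartheta\in[0,1]$. This always holds along a subsequence.
We recenter a sequence $z$ by setting $\tau z(j)=z(k_*+j)$ for $j>-k_*$, and $\tau z(j)=0$
for the other $j\in\ZZ$. Let $\HH\subset\ell_1(\ZZ)$ be the Hilbert space with squared norm
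$\sum_{j\in\ZZ}\ee^{\gamma|j|}z(j)^2$. The constant $\gamma>0$ depends only on $L$, and is chosen in
Lemma~\ref{energy}. In the next three theorems, $B$ is a standard real Brownian motion.

\subsubsection*{The Gaussian regime}

Our main result is the following.

\begin{thm}\label{gauss}
Let $\rho\to1$ and $\Delta\to\infty$. Let $V$ be the stationary solution of
\[
dV_t=-S(\vartheta)^{-1}V_t\,dt+\sqrt2\,dB_t\,,
\]
so that $V_0$ is centered Gaussian with variance $S(\vartheta)$. Then in $\DD(\RR_+,\HH)$
\begin{equation}\label{fclt}
\Bigl(\sqrt\Delta\;\tau\bigl(R^N_{t/\eps}-\ut\bigr)\Bigr)_{t\ge0}
\Rightarrow\Bigl(V_t\,\frac{g(\,\cdot-\vartheta)}{S(\vartheta)}\Bigr)_{t\ge0},
\end{equation}
and in particular $\sqrt\Delta\,(m^N_{\cdot/\eps}-\tilde m)\Rightarrow V$. Moreover, for $1\le p\le\infty$,
\begin{equation}\label{mom}
\Delta\,\EE\Vert R^N_0-\ut\Vert_p^2\to\frac{\Vert g(\,\cdot-\vartheta)\Vert_{\ell_p(\ZZ)}^2}{S(\vartheta)}\,,
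\qquad
\Delta\,\bigl(\EE m^N_0-\tilde m\bigr)\to\frac{S_2(\vartheta)}{2S(\vartheta)}\,.
\end{equation}
\end{thm}

No rate is required in either hypothesis, so every $0<\alpha<1$ is covered.
We have $S_2/S=1+S'/(S\log L)$. The Fourier coefficients of the $1$-periodic function
$S\log L$ are the values of Euler's Gamma function at $1+2\pi in/\log L$, $n\in\ZZ$. Hence the last limit in
\eqref{mom} is not constant in $\vartheta$, its average is $1/2$, and for $L=2$ it lies within
$10^{-4}$ of $1/2$. Gast's constant is thus exact on average over the phase $\vartheta$.

\subsubsection*{The two non-Gaussian regimes}

Define an increasing diffeomorphism $Q$ of $\RR$, and a decreasing function $b$, by
\[
Q(x)=\sum_{j\in\ZZ}\bigl(U(j-x)-U(j-\vartheta)\bigr)=\log L\int_\vartheta^xS(s)\,ds\,,\qquad
b(v)=L^{\vartheta-Q^{-1}(v)}-1\,.
\]

\begin{thm}\label{crit}
Let $\Delta\to\Delta_\infty\in(0,\infty)$. Let $V$ be the stationary solution of
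$dV_t=b(V_t)\,dt+\sqrt{2/\Delta_\infty}\,dB_t$. Then in $\DD(\RR_+,\HH)$
\[
\Bigl(\tau\bigl(R^N_{t/\eps}-\ut\bigr)\Bigr)_{t\ge0}\Rightarrow
\Bigl(U\bigl(\,\cdot-Q^{-1}(V_t)\bigr)-U(\,\cdot-\vartheta)\Bigr)_{t\ge0},
\]
and in particular $m^N_{\cdot/\eps}-\tilde m\Rightarrow V$.
\end{thm}

The density of $V_0$ is proportional to $\exp(\Delta_\infty\int_0^vb)$, which has an exponential right tail.
For $\eps=1/N$ this diffusion limit is due to Kalimulina~\cite{Kal}. Theorem~\ref{crit} adds the
other values of $\Delta_\infty$, and the convergence of the whole profile uniformly on compact time intervals.

\begin{thm}\label{super}
Let $\Delta\to0$. Then $\bigl(\Delta(m^N_{t/(\Delta\eps)}-\log_LN)\bigr)_{t\ge0}$ converges in law to
the stationary version of the process $\sqrt2B_t-t$ reflected at $0$. Its marginal law is exponential with mean~$1$.
\end{thm}

In particular the exponential limit of \cite{HLM} holds for every $\alpha>1$.

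\subsection{The exact range of the CLT}

Let $Z^{[\rho]}$ denote the stationary solution of \eqref{ou} at load $\rho$.

\begin{cor}\label{range}
Let $\liminf\rho>0$. The following are equivalent.\\
(i) $N(1-\rho)\to\infty$.\\
(ii) The Prokhorov distance between the laws of $(\sqrt\eps Z^N_{t/\eps})_{t\ge0}$ and
$(\sqrt\eps Z^{[\rho]}_{t/\eps})_{t\ge0}$ on $\DD(\RR_+,\ell_1)$ tends to $0$.\\
(iii) $\Vert R^N_0-\ut\Vert_1\to0$ in probability.
\end{cor}

Thus the Gaussian approximation is valid exactly as long as the law of large numbers is.
We do not address rates for the convergences in law.

\section{The balance equations and the entropy bound}\label{sent}

\subsection{The generator and the balance equations}

We drop the index $N$ from the processes. Positive constants $c$ and $C$ may change between lines and
do not depend on $N$ or $k$. Asymptotic inequalities are meant for large $N$. We set
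$\lambda=\rho L$, $q(k)=1-R(k)$ and $p(k)=R(k)-R(k+1)$.

Let $\phi(r)$ be the probability that all sampled queues lie in a given set of $Nr$ queues.
It equals $\prod_{i<L}\bigl(r-i(1-r)/(N-i)\bigr)$, or $r^L$ for sampling with replacement. Hence
$r^L-\phi(r)$ is $C/N$-Lipschitz on $[0,1]$, and for $r\in\{0,1/N,\dots,1\}$
\begin{equation}\label{phi}
0\le r^L-\phi(r)\le Cr^{L-1}(1-r)/N\,,\qquad 1-\phi(r)\le L(1-r)\,.
\end{equation}
For $k\ge1$, the coordinate $R(k)$ jumps by $\pm1/N$ at rate $NF_\pm(k)$, where
\[
F_+(k)=\rho\,\phi(R(k-1))-\rho\,\phi(R(k))\le Lp(k-1)\,,\qquad F_-(k)=p(k)\,.
\]
Let $\GG$ be the generator. The exact flux and the mean-field flux are
\[
J^N(k)=\rho\,\phi(R(k-1))-R(k)\,,\qquad J(k)=\rho R(k-1)^L-R(k)\,,\qquad k\ge1\,.
\]
Then $\GG R(k)=J^N(k)-J^N(k+1)$ and $\GG m=J(1)=q(1)-\eps$.

The jump rates are bounded, so $\EE\GG f=0$ for integrable $f$. We also use the standard fact \cite{GZ}
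that $\GG f\le h_1-h_2$, with $f,h_1,h_2\ge0$, implies $\EE h_2\le\EE h_1$.

\begin{lem}\label{bal}
For $k\ge1$ and $j\ge0$ we have $\EE F_+(k)=\EE F_-(k)$, $\EE J^N(k)=0$, and
\[
\EE R(k)\le\rho^k,\qquad \EE q(k)\le\eps\sum_{i<k}\lambda^i\le\eps L^k,\qquad \PP(Nm=j)\le\eps\,.
\]
\end{lem}

\begin{proof}
The first identity is $\EE\GG R(k)=0$. Summing it over the levels from $k$ on gives the second,
that is $\EE R(k)=\rho\EE\phi(R(k-1))$. The next two bounds follow by induction from \eqref{phi}.
The balance across the cut between $Nm=j-1$ and $Nm=j$ reads
$\PP(Nm=j)=\rho\PP(Nm=j-1)+\EE(q(1);Nm=j)$. Hence $\PP(Nm=j)\le\EE q(1)=\eps$.
\end{proof}

\subsection{The entropy bound}

\begin{lem}\label{ent}
Let $e_k=\sqrt{R(k)}-\sqrt{\rho R(k-1)^L}$ and $d_k=\sqrt{R(k)}-\sqrt{\ut(k)}$. For all $N$ and $\rho$,
\[
\EE\sum_{k\ge1}L^{-k}e_k^2\le\frac CN\Bigl(\eps\log\frac\ee\eps+\frac1N\Bigr),
\]
where $C$ depends only on $L$. The variable $J(1)^2$ satisfies the same bound, and $\EE d_k^2\le CL^{2k}/N$.
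\end{lem}

\begin{proof}
Let $\hat R=R+1/N$. Applying $\EE\GG f=0$ to $f=N^{-1}\sum_{i=1}^{NR(k)}\log(i/N)$ yields
\[
-\EE\bigl((J^N(k)-J^N(k+1))\log\hat R(k)\bigr)=\EE\Bigl(p(k)\log\frac{\hat R(k)}{R(k)}\Bigr)
\le\frac{\EE q(k+1)}N\,.
\]
Here the middle integrand is $0$ if $R(k)=0$, and otherwise we used $p(k)/R(k)\le q(k+1)$.
We multiply by $L^{-k}$, sum by parts, and use $\EE J^N(k)=0$ to adjust the constants. This gives
\begin{equation}\label{ent1}
\EE\sum_{k\ge1}L^{-k}J^N(k)\log\frac{\rho\hat R(k-1)^L}{\hat R(k)}\le\frac1N\sum_{k\ge1}L^{-k}\EE q(k+1)\,.
\end{equation}

Fix $k$, and let $s=\rho\hat R(k-1)^L$ and $t=\hat R(k)$. Then $J^N(k)\le s$ and
$|J^N(k)-(s-t)|\le C_0/N$. We claim that
\begin{equation}\label{ent2}
J^N(k)\log(s/t)\ge2(\sqrt s-\sqrt t)^2-C/(N^2t)\,.
\end{equation}
If $|s-t|\ge2C_0/N$, the left side is at least $\frac12(s-t)\log(s/t)\ge2(\sqrt s-\sqrt t)^2$.
Otherwise $(\sqrt s-\sqrt t)^2\le C/(N^2t)$, and there are two cases.
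If $s\ge t/2$, then $|\log(s/t)|\le2|s-t|/t$ and $|J^N(k)|\le3C_0/N$.
If $s<t/2$, then $t<4C_0/N$, and the left side is at least $-s\log(t/s)\ge-t\ge-C/(N^2t)$.
This proves \eqref{ent2}.

Finally $e_k^2\le C(\sqrt s-\sqrt t)^2+C/(N^2t)$ and $1/(Nt)\le q(k)+1/N$. The main bound
follows from \eqref{ent1}, \eqref{ent2} and $\EE q(k)\le\min(1,\eps L^k)$.
The other two follow from $|J(1)|\le2|e_1|$ and from $|d_k|\le|e_k|+L|d_{k-1}|$, which gives
$d_k^2\le L^{2k}\sum_jL^{-j}e_j^2$.
\end{proof}

\section{The proofs for loads bounded away from 1}\label{slight}

Here $\rho$ converges in $(0,1)$, and the stationary process is indexed by $t\in\RR$. Let
$y=R-\ut$, $v_k=\sqrt{\ut(k)}$ and $\zeta(k)=\sqrt N\,y(k)/v_k$, and note that $v_k=\sqrt\rho\,v_{k-1}^L$.
Expanding $(v_k+d_k)^{2i}$ and using Lemma~\ref{ent}, we obtain for $i\in\{1,L\}$
\begin{equation}\label{pw}
\EE|R(k)^i-\ut(k)^i|\le C\bigl(v_k^{2i-1}L^kN^{-1/2}+L^{2k}N^{-1}\bigr),\qquad
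\EE R(k)\le2\ut(k)+CL^{2k}N^{-1}.
\end{equation}

\subsection{The tail estimate}

\begin{lem}\label{tail}
If $\sum_k1/w(k)<\infty$, then for all $T,\delta>0$
\[
\lim_{K\to\infty}\limsup_{N\to\infty}
\PP\Bigl(\sum_{k>K}w(k)^{-1}\sup_{0\le t\le T}\zeta_t(k)^2>\delta\Bigr)=0\,.
\]
\end{lem}

\begin{proof}
Let $n$ be the last level such that $\ut(n)\ge N^{-5/4}$. Then $n\to\infty$, $L^n\le C\log N$, and
$N^{-5/8}\le\ut(n-1)\le N^{-c}$.

\emph{The levels $k<n$.} We have $\GG y(k)=-y(k)+\mathcal E(k)$, where
\[
\mathcal E(k)=\rho\bigl(\phi(R(k-1))-\ut(k-1)^L\bigr)-\rho\bigl(\phi(R(k))-\ut(k)^L\bigr)+y(k+1)\,.
\]
By \eqref{phi} and \eqref{pw}, $\EE|\mathcal E(k)|\le C(v_kv_{k-1}L^kN^{-1/2}+L^{2k}N^{-1})$.
If $M(k)$ is the martingale part of $R(k)$, then $\zeta(k)=\zeta'(k)+\zeta''(k)$ with
\[
\zeta'_t(k)=\frac{\sqrt N}{v_k}\int_{-\infty}^t\ee^{s-t}dM_s(k)\,,\qquad
\zeta''_t(k)=\frac{\sqrt N}{v_k}\int_{-\infty}^t\ee^{s-t}\mathcal E_s(k)\,ds\,.
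\]
The bracket of $M(k)$ has mean rate at most $2\EE R(k)/N$, and $\sqrt Nv_k\ge N^{3/16}$. By Doob's
inequality and \eqref{pw},
\[
\EE\sup_{[0,T]}\zeta'(k)^2\le C\,,\qquad
\EE\sup_{[0,T]}|\zeta''(k)|\le C\bigl(L^kv_{k-1}+N^{-3/16}\log^2N\bigr).
\]
Since $\sum_kL^kv_{k-1}$ converges uniformly in $N$, these levels satisfy the claim.

\emph{The levels $k>n$.} Let $\mathcal T=[-2\log^2N,T]$. Write $A\preceq A'$ if
$\PP(A>A'\log^CN)\to0$ for some $C$. Counting upward jumps shows that
$\EE\sup_{\mathcal T}R(k)\le(1+|\mathcal T|)\EE R(k)$. Thus by \eqref{pw}
\[
\sup_{\mathcal T}R(n-1)\preceq\ut(n-1)\,,\qquad
\sup_{\mathcal T}R(n)\preceq\ut(n)+\frac1N\,,\qquad
\int_{\mathcal T}|y_t(n-1)|\,dt\preceq\frac{v_{n-1}}{\sqrt N}\,.
\]
In particular $\int_{\mathcal T}N\phi(R_t(n))\,dt\preceq N^{-1/4}$. So with probability tending to~$1$,
no customer enters a queue of length at least $n$ during $\mathcal T$. Since $\EE R(k)\le\rho^k$, with
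probability tending to $1$ all queues are shorter than $C\log N$ at the start of $\mathcal T$. They then have
time to drain, so that $R(n+1)=0$ on $[-\log^2N,T]$ with probability tending to~$1$. On this event
$\zeta(k)^2=N\ut(k)\le N^{-1/4}$ for all $k>n$.

\emph{The level $n$.} Let $\mu=N\ut(n)\ge N^{-1/4}$. The three bounds above and \eqref{phi} give
\[
\int_{\mathcal T}|NF_+(n)-\mu|\,dt\preceq\sqrt N\,v_{n-1}^{2L-1}+N^{-1/4}\le N^{-c}\sqrt\mu\,.
\]
While $R(n+1)=0$, the process $NR(n)$ jumps up at rate $NF_+(n)$ and down at rate $NR(n)$.
From time $-\log^2N$ on, couple it with a stationary $M/M/\infty$ queue $\mathsf Q$ with arrival rate
$\mu$, making the two jump together whenever possible. Each unit of the difference dies at
rate~$1$, and new units are created at rate at most $|NF_+(n)-\mu|$. With probability tending to~$1$ the
initial units are gone by time $0$. By Lenglart's inequality, the number of created units is
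$o(\sqrt\mu)$ in probability. Since $\EE\sup_{[0,T]}(\mathsf Q-\mu)^2\le C\mu$, the variables
$\sup_{[0,T]}|\zeta(n)|$ are tight. We conclude because $1/w(n)\to0$.
\end{proof}

\subsection{Proof of Theorem~\ref{light} (the functional CLT for all weights)}

Lemma~\ref{ent} gives $\EE Z^N(k)^2\le CL^{2k}$. Moreover
\[
\GG Z^N(k)=\KK Z^N(k)+\sqrt N\,O\bigl(y(k-1)^2+y(k)^2+1/N\bigr).
\]
The martingales $\sqrt NM(k)$ are orthogonal, have jumps of size $N^{-1/2}$, and their brackets converge
to those of the $B(k)$. By the martingale CLT (\cite{EK}, Theorem~7.1.4), $Z^N$ is tight for the
product topology, and its limit points are continuous stationary solutions of \eqref{ou}.

By Lemma~\ref{tail} with $w(k)=L^k$, these limit points have continuous paths in $L_2(\pi)$. Hence they have
the law of $Z$, by Theorem~\ref{graham}~(a). Lemma~\ref{tail} upgrades the convergence of
finitely many coordinates to statement (b). The first half of (a) is (b) with $w$ replaced by $w/\ut$.

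For the second half, note that $\KK$ has nonnegative off-diagonal entries, and diagonal entries at
least $-(L+1)$. Therefore
\[
\EE Z_0(k)^2\ge2(\ut(k)-\ut(k+1))\int_0^\infty\ee^{-2(L+1)t}dt\ge c\,\ut(k)\,.
\]
If $\sum_k\ut(k)/w(k)=\infty$, the means of the sums $\sum_{k\le K}Z_0(k)^2/w(k)$ thus tend to infinity.
As $Z_0$ is Gaussian, the Paley-Zygmund inequality shows that each sum exceeds half of its mean with
probability at least $1/12$. The convergence of coordinates then rules out tightness of the norms.

\section{Tightness estimates in heavy traffic}\label{stight}

From now on $\rho\to1$, and we assume $\rho\ge3/4$. Then $\lambda\ge3/2$, and Lemma~\ref{bal} gives
\begin{equation}\label{eq}
\EE q(k)\le2\eps\lambda^k,\qquad \sum_{k\ge1}\lambda^{-k}\EE q(k+1)\le C\eps\log(1/\eps)\,.
\end{equation}

\subsection{The width of the front}

Let $z_i=X_i-m$ and $\Gamma_s=N^{-1}\sum_i\cosh(sz_i)$.

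\begin{lem}\label{spread}
There exist $0<\theta_0\le a\le1/10$, depending only on $L$, such that $\Gamma=\Gamma_a$ and
$Y=(\Gamma-2)^+$ satisfy, for $0\le\theta\le\theta_0$ and $T\ge0$,
\[
\EE\bigl(\ee^{-\theta m}Y^4\bigr)\le CN^{-2}\,\EE\,\ee^{-\theta m},\qquad
\PP\bigl(\Gamma>3\text{ at some time in }[0,T]\bigr)\le C(1+T)N^{-2}.
\]
\end{lem}

\begin{proof}
Let $0<s\le1$, $h_i=\sinh(sz_i)$, and let $\bar h$ be the average of the $h_i$. A jump $\pm1$ of queue $i$
changes $\Gamma_s$ by
\[
\delta\Gamma_s=\pm sN^{-1}(h_i-\bar h)+O\bigl(s^2N^{-1}(\cosh(sz_i)+\Gamma_s/N)\bigr).
\]
Each queue jumps at rate at most $L+1$. Let $\sum'$ denote the sum over all jumps weighted by
their rates. Then $\sum'|\delta\Gamma_s|^j\le CN^{1-j}\Gamma_{js}$ for $j=1,2,4$.

We now bound the first-order terms in $\GG\Gamma_s$. Departures contribute
$sN^{-1}\sum_{i:X_i=0}(h_i-\bar h)\le0$. An arrival enters a queue no longer than either of the first two
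sampled ones, so arrivals contribute at most $-\frac{s\rho}2N^{-2}\sum_{i,j}|h_i-h_j|$. Since $\sinh$ is odd and
convex on $\RR_+$, we have $2|z_i|\,|h_i-h_j|\ge|z_i-z_j|\,|h_i|$. Also $N^{-1}\sum_j|z_i-z_j|\ge|z_i|$
and $|\sinh|\ge\cosh-1$. Hence for small $s$
\[
\GG\Gamma_s\le-\frac{s\rho}4(\Gamma_s-1)+Cs^2\Gamma_s\le-\frac s8(\Gamma_s-2)\,.
\]
Choose $a\le1/10$ so that this holds for $s\le4a$. By the Taylor and Young inequalities,
\begin{equation}\label{y4}
\GG Y^4\le-\frac a2Y^4+C\Bigl(\frac{Y^2\Gamma_{2a}}N+\frac{\Gamma_{4a}}{N^3}\Bigr)
\le-\frac a4Y^4+\frac{C\Gamma_{4a}}{N^2}\,.
\end{equation}

For $f\ge0$ we have
$\GG(\ee^{-\theta m}f)\le\ee^{-\theta m}\bigl(\GG f+C\theta f+C\theta N^{-1}\sum'|\delta f|\bigr)$.
For small $\theta$, the choice $f=\Gamma_{4a}$ gives $\EE(\ee^{-\theta m}\Gamma_{4a})\le C\EE\ee^{-\theta m}$.
For $f=Y^4$ we have $N^{-1}\sum'|\delta f|\le C(Y^4+\Gamma_{4a}N^{-4})$, and the first claim follows
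from \eqref{y4}. The second follows from \eqref{y4} by optional stopping at the first time when $Y>1$.
\end{proof}

We shall often use that $1\le\Gamma^4\le81Y^4$ on $\{\Gamma>3\}$, and that by Markov's inequality
\begin{equation}\label{exp}
R(k)\le2\Gamma\ee^{-s(k-m)},\qquad q(k)\le2\Gamma\ee^{-s(m-k)},\qquad 0\le s\le a\,.
\end{equation}
Fix $A_1$ such that $6\ee^{-aA_1}\le1/4$. On $\{\Gamma\le3\}$ we have $R(k)\le1/4$ for $k\ge m+A_1$, and
$q(k)\le1/4$ for $k\le m-A_1$.

\subsection{The slow variable and the position of the front}

The drift of $m$ depends on the few idle servers. The following correction replaces it by a drift
which is governed by the levels near the front. Let
\[
\xi=\sum_{k\ge1}(1-\lambda^{-k})R(k)\in[m-2,m]\,,\qquad \psi_N(r)=\phi(r)-1+L(1-r)\,.
\]
We have $J^N(k)=-\eps+q(k)-\lambda q(k-1)+\rho\psi_N(R(k-1))$, and the linear terms telescope in
\begin{equation}\label{drift}
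\GG\xi=(\lambda-1)\sum_{k\ge1}\lambda^{-k}J^N(k)=I-\eps\,,\qquad
I=\frac{\lambda-1}L\sum_{k\ge1}\lambda^{-k}\psi_N(R(k))\,.
\end{equation}
In particular $\EE I=\eps$. If $D$ is the number of sampled queues shorter than $k$, then
$\psi_N(R(k))$ is the mean of $(D-1)^+$. Hence it is nonnegative, and
\begin{equation}\label{psi}
q(k)^2-2q(k)/N\le\psi_N(R(k))\le Cq(k)^2.
\end{equation}
On $\{\Gamma\le3\}$ we have $\psi_N(R(k))\ge1/2$ for $k=\lceil m+A_1\rceil$. Together with \eqref{exp}, this gives
\begin{equation}\label{Ibd}
c\lambda^{-m}\One_{\Gamma\le3}\le I\le C\Gamma\ee^{-am}.
\end{equation}
The martingale part of $\xi$ has jumps at most $1/N$ and bracket rate $\sigma^2/N$, where
$\sigma^2=\sum_k(1-\lambda^{-k})^2(F_++F_-)(k)\le2$. By \eqref{eq},
\begin{equation}\label{sig}
\EE(2-\sigma^2)\le2\eps+4\sum_{k\ge1}\lambda^{-k}\EE q(k+1)\to0\,.
\end{equation}

When $\Delta\to0$ we set $k_*=\lfloor\log_LN\rfloor$. In all three regimes $\rho^{-k_*}\to1$, and
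$\eps\lambda^{k_*}$ is of the same order as $\bar\Delta=\min(1,\Delta)$.

\begin{lem}\label{pos}
For $\theta=\theta_0$,
\[
\EE\,\ee^{-\theta(m-k_*)}\le C\bar\Delta\,,\qquad \EE\bigl(I\cosh\theta(m-k_*)\bigr)\le C\eps\,.
\]
If $\liminf\Delta>0$, then $\EE\,\ee^{\theta_1|m-k_*|}\le C$ for some $\theta_1\in(0,\theta_0]$.
\end{lem}

\begin{proof}
We split the first expectation in three. The event $\{m\ge k_*\}$ contributes at most $C\bar\Delta$, because
$\PP(Nm=j)\le\eps$. On $\{m<k_*,\Gamma\le3\}$ the integrand is at most
$\lambda^{k_*-m}\le C\lambda^{k_*}I$, which has mean $O(\bar\Delta)$. By Lemma~\ref{spread}, the event
$\{\Gamma>3\}$ contributes a fraction $O(N^{-2})$ of the whole. This proves the first bound.

Next, $\GG\ee^{-\theta\xi}\le\ee^{-\theta\xi}(\theta\eps-\theta I+C/N)$. Hence
$\EE(I\ee^{-\theta(m-k_*)})\le C(\eps+1/N)\bar\Delta\le C\eps$.

In the other direction, \eqref{psi} and \eqref{exp} give
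$I\ee^{\theta m}\le C\sum_k\lambda^{-k}\ee^{\theta k}\Gamma q(k)$. For $k\le k_*$ we use
$\Gamma q(k)\le3q(k)+CY^4\ee^{-\theta(m-k_*)}$, which has mean at most $C\eps\lambda^k$.
For $k>k_*$ we use $\Gamma q(k)\le C(1+Y^4)\ee^{-\theta(m-k)}$, which has mean at most
$C\bar\Delta\ee^{\theta(k-k_*)}$. Since $\ee^{2\theta}<3/2$, summation gives
$\EE(I\ee^{\theta m})\le C\eps\ee^{\theta k_*}$.

Finally, if $\liminf\Delta>0$ and $\theta_1$ is small, then
$\GG\ee^{\theta_1\xi}\le\theta_1\ee^{\theta_1\xi}(I-\eps+C\theta_1/N)\le\theta_1\ee^{\theta_1\xi}(I-\eps/2)$.
The last claim therefore follows from the first two.
\end{proof}

\section{The collapse onto the family of fronts}\label{scol}

In this section $\liminf\Delta>0$, so that $L^{-k_*}$ and $\lambda^{-k_*}$ are of order $\eps$.

\subsection{The energy estimate}

The fluxes $J(k)$, $k\ge2$, vanish on every front. We measure them by
\[
W=\sum_{k\ge1}\omega_kJ(k)^2,\qquad
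\omega_k=\frac{\chi_k}{\cosh\gamma(m-k_*)}\,,\qquad \chi_k=\cosh\gamma(k-m)\,.
\]
The denominator ensures that $\omega_1\le C\ee^{\gamma k_*}$ for all values of $m$.

\begin{lem}\label{energy}
There is $\gamma\in(0,a/2]$, depending only on $L$, such that for every $T$
\[
\EE W\le C/N\,,\qquad \EE\sup_{0\le t\le T/\eps}W_t=o(1/\Delta)\,.
\]
\end{lem}

\begin{proof}
\emph{Step 1: the equation for the fluxes.} Let $\lambda_k=\lambda R(k)^{L-1}$ for $k\ge0$. This sequence
is nonincreasing, which is the source of the dissipation. Let $\bar p(k)=p(k-2)+p(k-1)+p(k)$,
with $p(-1)=0$. The flux $J(k)$ makes jumps of size $O(1/N)$ at rate $O(N\bar p(k))$, and
\[
\GG J(k)=\One_{k\ge2}\lambda_{k-1}\bigl(J(k-1)-J(k)\bigr)+J(k+1)-J(k)+O(\bar p(k)/N)\,.
\]
We use $2x(x'-x)=x'^2-x^2-(x'-x)^2$ and $\chi_k\ge1$, and sum by parts. This gives
\begin{equation}\label{en1}
\sum_{k\ge1}\chi_k\GG\bigl(J(k)^2\bigr)\le\sum_{k\ge1}c_kJ(k)^2-\mathcal D+L\chi_1J(1)^2
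+\frac CN\sum_{k\ge1}\chi_k\bar p(k)\,,
\end{equation}
where $\mathcal D=\sum_{k\ge1}(J(k+1)-J(k))^2$ and
$c_k=\lambda_k\chi_{k+1}-\lambda_{k-1}\chi_k+\chi_{k-1}-\chi_k$. Equivalently,
\[
c_k/\chi_k=(\lambda_k-1)\sinh\gamma\,\tanh\gamma(k-m)+(\lambda_k+1)(\cosh\gamma-1)-(\lambda_{k-1}-\lambda_k)\,.
\]

\emph{Step 2: coercivity on $\{\Gamma\le3\}$.} By \eqref{exp} there is $A_2\ge8(L+2)$, depending only
on $L$, such that $\lambda_k\le1/2$ for $k\ge m+A_2$ and $\lambda_k\ge5/4$ for $k\le m-A_2$.
Take $\gamma\le1/A_2$. For $|k-m|\ge A_2$ we have
\[
c_k/\chi_k\le-A_2\gamma^2/8+(L+1)\gamma^2\le-\gamma^2.
\]
On the window $\mathcal W=\{k\ge1:|k-m|<A_2+1\}$ we have
$c_k+\gamma^2\chi_k\le C_1\gamma^2-(\lambda_{k-1}-\lambda_k)$, where $C_1$ does not depend on $\gamma$.
The nonnegative numbers $\lambda_{j-1}-\lambda_j$, $j\in\mathcal W$, have sum at least $3/4$.
For $j,k\in\mathcal W$ we have $J(k)^2\le2J(j)^2+2|\mathcal W|\mathcal D$. Averaging over $j$ gives
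\[
\sum_{k\in\mathcal W}J(k)^2\le C_2\Bigl(\mathcal D+\sum_{j\in\mathcal W}(\lambda_{j-1}-\lambda_j)J(j)^2\Bigr).
\]
We now fix $\gamma\le a/2$ so small that $C_1C_2\gamma^2\le1$. Then
$\sum_kc_kJ(k)^2-\mathcal D\le-\gamma^2\sum_k\chi_kJ(k)^2$ on $\{\Gamma\le3\}$.
In every state we have $c_k\le C\chi_k$.

\emph{Step 3: the motion of the weights.} The first two derivatives of $\omega_k$ in $m$ are $O(\omega_k)$.
Hence $|\GG\omega_k|\le C(|J(1)|+1/N)\omega_k$, and the joint jumps of $\omega_k$ and $J(k)^2$ contribute
$O(\omega_k\bar p(k)/N)$ to $\GG W$. Since $2\gamma\le a$,
\[
\sum_k(\omega_k+\omega_k^2)\bar p(k)\le C\Gamma\,.
\]
We have $|J(k)|\le R(k-1)$ and $|J(k)|\le\eps+Lq(k)$. Using the first bound for $k>m$ and the second for
$k\le m$, we deduce from \eqref{exp} that $W\le C\Gamma^2+C\eps^2\ee^{\gamma k_*}\le C\Gamma^2$.

Thus on $\{\Gamma\le3\}$ the variable $W$ is bounded, and $C|J(1)|W\le\frac12\gamma^2W+C'J(1)^2$.
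On $\{\Gamma>3\}$ we have $W\le CY^4$. With \eqref{en1} and Step 2, we obtain in every state
\begin{equation}\label{en2}
\GG W\le-\tfrac12\gamma^2W+C/N+CH\,,\qquad H=\ee^{\gamma k_*}J(1)^2+Y^4.
\end{equation}
Since $\ee^{\gamma k_*}\le C\eps^{-1/2}$, Lemmas~\ref{ent} and \ref{spread} give $\EE H=o(1/N)$.
Hence $\EE W\le C/N$.

\emph{Step 4: the supremum.} A jump at level $j$ changes $W$ by at most
$CN^{-1}\bigl(W+\omega_j(|J(j)|+|J(j+1)|+1/N)\bigr)$. So the martingale part $M^W$ of $W$ has bracket rate at most
\[
CN^{-1}(W^2+\Gamma W+\Gamma N^{-2})\le CN^{-1}(W+Y^4+N^{-2})\,,
\]
whose mean is $O(N^{-2})$. Variation of constants in \eqref{en2} gives
\[
\sup_{t\le T/\eps}W_t\le W_0+\frac CN+C\int_0^{T/\eps}H_s\,ds+2\sup_{t\le T/\eps}|M^W_t|\,.
\]
The right side has mean $O(1/N)+o(1/\Delta)+O(\eps^{-1/2}/N)$, which is $o(1/\Delta)$.
\end{proof}

\subsection{The profile and the drift as functions of the slow variable}

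For $x\in\RR$ and $k\ge1$, let $u^x(k)=\exp(L^{-\tilde x})\,U(k-k_*-x)$. Then $u^{\vartheta_N}=\ut$, and
$u^x(k)=\rho u^x(k-1)^L$ for $k\ge2$. Let $\tilde\xi=\sum_k(1-\lambda^{-k})\ut(k)=k_*+O(1)$, and
\[
\eta=\xi-\tilde\xi\,,\qquad \Psi_N(x)=\tau(u^x-\ut)\,,\qquad
Q_N(x)=\sum_{k\ge1}(1-\lambda^{-k})\bigl(u^x(k)-\ut(k)\bigr).
\]
The first two derivatives of $U(j-x)$ in $x$ are $O(L^{-|j|})$, locally uniformly in $x$. Hence
$Q_N\to Q$, and $\Psi_N(x)\to\Psi(x)=U(\,\cdot-x)-U(\,\cdot-\vartheta)$ in $\HH$. Both convergences are locally
uniform, and extend to the first derivatives. Note that $\Psi'(\vartheta)/Q'(\vartheta)=g(\,\cdot-\vartheta)/S(\vartheta)$.

For $x=Q_N^{-1}(v)$ set
\[
b_N(v)=\frac{\lambda-1}{\lambda\eps}\bigl(\rho-u^x(1)\bigr)
=\frac{\lambda-1}{L\eps}\Bigl(1-\exp\bigl(-L^{1-\tilde x}(L^{\vartheta_N-x}-1)\bigr)\Bigr).
\]
Then $b_N(0)=0$, and $b_N\to b$ and $b_N'\to b'$ locally uniformly. Here $b'<0$ and $b'(0)=-1/S(\vartheta)$.
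Finally, let $\Vert z\Vert_*=\Vert\tau z\Vert_{\HH}$, $G_A=\{|\eta|\le A,\ \Gamma\le3\}$, and
\[
\Theta=\eps^{-1}\Bigl(\ee^{-\gamma k_*/2}W+Y^4+N^{-1}\sum_{k\ge1}\lambda^{-k}q(k)\Bigr).
\]
By \eqref{eq} and Lemmas~\ref{spread} and \ref{energy}, $\EE\Theta=o(1/\Delta)$.

\begin{lem}\label{inner}
Let $A>0$. On $G_A$, with $x=Q_N^{-1}(\eta)$ and $y=R-u^x$, we have
\[
\Vert y\Vert_*^2\le C_AW\,,\qquad |I/\eps-1-b_N(\eta)|\le C_A\bigl(\sqrt W+\Theta\bigr).
\]
\end{lem}

\begin{proof}
On $G_A$ both $x$ and $m-k_*$ are bounded, and $\Vert J\Vert_*^2\le C_AW$. For $k\ge2$,
\[
y(k)=\hat\lambda_{k-1}y(k-1)-J(k)\,,\qquad \hat\lambda_k=\rho\sum_{i<L}R(k)^iu^x(k)^{L-1-i}>0\,.
\]
By \eqref{exp} there is $A'$ such that $\hat\lambda_k\le4/5$ for $k\ge k_*+A'$ and $\hat\lambda_k\ge5/4$ for
$k\le k_*-A'$. In between, $\hat\lambda_k$ is bounded above, and bounded below by $\rho u^x(k)^{L-1}\ge c_A$.

Solving the recursion from $k_*$ in both directions gives $y=y^0+y(k_*)h$. Here $h>0$ solves the
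homogeneous recursion with $h(k_*)=1$, and
\[
h(k)\le C_A(4/5)^{|k-k_*|},\qquad |y^0(k)|\le C_A\sum_j(4/5)^{|k-j|}|J(j)|\,.
\]
Since $\ee^{\gamma/2}<5/4$, we have $\Vert h\Vert_*\le C_A$, and $\Vert y^0\Vert_*\le C_A\Vert J\Vert_*$ by Young's
convolution inequality. The choice of $x$ means that $\sum_k(1-\lambda^{-k})y(k)=0$. As $h>0$, this forces
$|y(k_*)|\le3\Vert y^0\Vert_1$. The first bound follows.

Let $\psi(r)=r^L-1+L(1-r)$. The computation in \eqref{drift}, applied to $u^x$ extended by $1$ at $k=0$, gives
\[
\frac{\lambda-1}L\sum_{k\ge1}\lambda^{-k}\psi(u^x(k))=\eps+\eps b_N(\eta)\,.
\]
Since $\psi'(1)=0$, we deduce from \eqref{phi} that
\[
|I-\eps-\eps b_N(\eta)|\le C\sum_{k\ge1}\lambda^{-k}\bigl(|1-u^x(k)|\,|y(k)|+y(k)^2+q(k)/N\bigr).
\]
We have $\lambda^{-k}|1-u^x(k)|\le C_A\lambda^{-k}\min(\eps L^k,1)\le C_A\eps$. Also
$\sum_k\lambda^{-k}y(k)^2\le\ee^{-\gamma k_*}\Vert y\Vert_*^2$. The second bound follows.
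\end{proof}

\begin{lem}\label{outer}
There exist $A,\theta_2>0$ such that $I\ge2\eps$ on $\{\eta<-A,\ \Gamma\le3\}$, and
$\ee^{\theta\eta}(I/\eps-1/2)\le C\Theta$ on $\{\eta>A\}$ for $0\le\theta\le\theta_2$.
\end{lem}

\begin{proof}
The first claim follows from \eqref{Ibd}. For the second, note that $\eta\le m$, and let $K=2a^{-1}\log L$.
By \eqref{Ibd}, $\ee^{\theta\eta}I\le CY^4$ on $\{\Gamma>3\}$ if $\theta\le a$, and $I\le\eps/2$ on
$\{\Gamma\le3,\ m\ge Kk_*\}$. For large $A$, the remaining case is $\Gamma\le3$ and $k_*\le m\le Kk_*$.

For every $k$ we have
\[
q(k+1)-J(k+1)=1-\rho R(k)^L\ge\lambda R(k)^{L-1}q(k)\,.
\]
Let $k_1=\lfloor m-A_1\rfloor$. By \eqref{exp}, $\prod_{k\le k_1}R(k)\ge c$. Iterating, we get for $k\le k_1$
\[
q(k)\le C\lambda^{k-k_1}+C\sum_{k<j\le k_1}\lambda^{k-j}|J(j)|\,.
\]
Then \eqref{psi} and Young's convolution inequality give $I\le C\lambda^{-m}+C\sum_j\lambda^{-j}J(j)^2$.
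As $m\ge k_*$, we have $\lambda^{-j}\le\ee^{-\gamma j}\le2\ee^{-\gamma k_*}\omega_j$. So for large $A$ we obtain
$I\le\eps/2+C\ee^{-\gamma k_*}W$. It suffices to take $\theta_2=\min(a,\gamma/(2K))$.
\end{proof}

\section{The proofs of the heavy traffic limit theorems}\label{sproof}

\subsection{The invariant law bound in the Gaussian regime}

Let $\Delta\to\infty$. Take $A$ as in Lemma~\ref{outer}, and $\theta=\min(\theta_1/2,\theta_2)$.
Let $f(v)=\theta^{-2}(\cosh\theta v-1)$, and define the nonnegative variable
\[
\Lambda=-f'(\eta)b_N(\eta)\One_{G_A}+\tfrac14|f'(\eta)|\,(1+I/\eps)\One_{G_A^c}\,.
\]

\begin{lem}\label{inv}
We have $\limsup\Delta\,\EE\Lambda\le1$, and the variables $\sqrt\Delta\,\eta$ are tight.
\end{lem}

\begin{proof}
By Lemma~\ref{pos}, $\EE\cosh2\theta\eta\le C$. The identity $\EE\GG f(\eta)=0$ and Taylor's formula give
\begin{equation}\label{st}
\EE\bigl(f'(\eta)(1-I/\eps)\bigr)=\frac1{2\Delta}\EE\bigl((\sigma^2+O(1/N))\cosh\theta\eta\bigr).
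\end{equation}
We claim that
\[
\Lambda\le f'(\eta)(1-I/\eps)+C\bigl(|\eta|\sqrt W\,\One_{G_A}+\Theta+\ee^{-\theta\eta}Y^4\bigr).
\]
On $G_A$ this is Lemma~\ref{inner}. On $\{\eta>A\}$ and on $\{\eta<-A,\ \Gamma\le3\}$ it is Lemma~\ref{outer}.
On $\{|\eta|\le A,\ \Gamma>3\}$ it holds because $I$ is bounded and $\Theta\ge1/\eps$.
On $\{\eta<-A,\ \Gamma>3\}$ the difference $\Lambda-f'(\eta)(1-I/\eps)$ is at most
$\frac54|f'(\eta)|\le C\ee^{-\theta\eta}Y^4$.

We have $\Lambda\ge c\eta^2$ on $G_A$, and $\EE(\ee^{-\theta\eta}Y^4)\le CN^{-2}$. By \eqref{st} and the
Cauchy-Schwarz inequality,
\[
\Delta\,\EE\Lambda\le\tfrac12\EE(\sigma^2\cosh\theta\eta)+C\sqrt{\eps\,\Delta\,\EE\Lambda}+o(1)\,.
\]
Thus $\Delta\,\EE\Lambda$ is bounded. Since $\Lambda\ge c$ on $\{|\eta|>A\}$, it follows that $\PP(G_A)\to1$ and
that $\sqrt\Delta\,\eta$ is tight. Then $\EE\cosh\theta\eta\to1$ by uniform integrability, and the same
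inequality gives $\limsup\Delta\,\EE\Lambda\le1$.
\end{proof}

\subsection{Proof of Theorems~\ref{gauss} and \ref{crit}}

\subsubsection*{The convergence of the processes}

Let $V^N_t=\sqrt\Delta\,\eta_{t/\eps}$. By \eqref{drift},
\[
V^N_t=V^N_0+\int_0^t\sqrt\Delta\,(I_{s/\eps}/\eps-1)\,ds+M^N_t\,,\qquad
\langle M^N\rangle_t=\int_0^t\sigma^2_{s/\eps}\,ds\,,
\]
and the jumps of $M^N$ tend to $0$. The variables $V^N_0$ are tight, by Lemma~\ref{inv} if $\Delta\to\infty$ and by
Lemma~\ref{pos} otherwise. By \eqref{sig} and the martingale CLT, along a subsequence
$(V^N_0,M^N)\Rightarrow(V^\infty_0,\sqrt2B)$, with $B$ independent of $V_0^\infty$.

Fix $T$ and $r$. By Lemma~\ref{spread}, $\Gamma\le3$ throughout $[0,T/\eps]$ with probability tending to~$1$.
On this event, and until $|V^N|$ exceeds $r$, Lemma~\ref{inner} allows us to replace the drift by
$\sqrt\Delta\,b_N(V^N/\sqrt\Delta)$. The integrated error has mean at most
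$C\sqrt\Delta\,\EE(\sqrt W+\Theta)\to0$.

The new drifts are locally Lipschitz, uniformly in $N$. They converge locally uniformly to $-v/S(\vartheta)$ if
$\Delta\to\infty$, and to $\sqrt{\Delta_\infty}\,b(v/\sqrt{\Delta_\infty})$ otherwise. These limits are decreasing,
so the corresponding diffusions do not explode. Using Gronwall's lemma and then letting $r\to\infty$, we see
that $V^N$ converges along the subsequence to the diffusion started from $V_0^\infty$. This limit is stationary,
and the diffusion has a unique invariant law. So the whole sequence converges, to $V$ in the case of
Theorem~\ref{gauss} and to $\sqrt{\Delta_\infty}\,V$ in the case of Theorem~\ref{crit}.

In particular, for large $A$ the state stays in $G_A$ throughout $[0,T/\eps]$ with probability close to~$1$.
Lemmas~\ref{energy} and \ref{inner} then give
\[
\sqrt\Delta\sup_{t\le T/\eps}\bigl\Vert\tau(R_t-\ut)-\Psi_N(Q_N^{-1}(\eta_t))\bigr\Vert_{\HH}\to0
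\quad\text{in probability}.
\]
This proves Theorem~\ref{crit}. Expanding $\Psi_N\circ Q_N^{-1}$ to first order at $0$ proves \eqref{fclt}.
The statements on $m$ follow by summing the coordinates.

\subsubsection*{The mean-square error}

Let $\Delta\to\infty$. We now know that $\Delta\Lambda\Rightarrow V_0^2/S(\vartheta)$, which has mean $1$.
By Lemma~\ref{inv}, the variables $\Delta\Lambda$ are therefore uniformly integrable.
Let $z=R-\ut$ and $\ell_k=L^{(k_*-k)^+}$. We claim that
\begin{equation}\label{ui}
\Sigma:=\Vert z\Vert_1^2+\sum_{k\ge1}\ell_kz(k)^2\le C(\Lambda+W+\Theta)\,.
\end{equation}
On $G_A$ we have $z=(u^x-\ut)+y$. Lemma~\ref{inner} and $\ell_k\le1+C\eps^{-1}\lambda^{-k}$ give
\begin{equation}\label{ui2}
|u^x(k)-\ut(k)|\le C|\eta|L^{-|k-k_*|},\qquad \Vert y\Vert_1^2+\sum_k\ell_ky(k)^2\le C(W+\Theta)\,,
\end{equation}
which proves \eqref{ui} there. In every state, \eqref{exp} gives $\Vert z\Vert_1\le C(\Gamma+|\eta|)$, and \eqref{psi} gives
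$\sum_{k\le k_*}\ell_kz(k)^2\le C(1+I/\eps+\Theta)$. This proves \eqref{ui} on $\{|\eta|>A\}$, where
$|f'(\eta)|\ge c(1+\eta^2)$, and on $\{|\eta|\le A,\ \Gamma>3\}$, where $\Theta\ge1/\eps$.

Since $\Delta\,\EE(W+\Theta)\to0$, the variables $\Delta\Sigma$ are uniformly integrable. The first limit in
\eqref{mom} then follows from \eqref{fclt}.

\subsubsection*{The bias}

The identity $\EE R(k+1)=\rho\EE\phi(R(k))$ can be written
\[
\EE z(k+1)=\lambda\ut(k)^{L-1}\EE z(k)+r_k\,,\qquad \EE z(1)=0\,,
\]
where by \eqref{phi}
\[
r_k=\rho\binom L2\ut(k)^{L-2}\EE z(k)^2+O\bigl(\EE|z(k)|^3+N^{-1}\EE(R(k)q(k))\bigr).
\]
We have $\lambda\ut(k)^{L-1}=g(k+1-\tilde x)/g(k-\tilde x)$. Solving the recursion and summing gives
\[
\EE m-\tilde m=\sum_{j\ge1}\varpi_jr_j\,,\qquad
\varpi_j=\frac{\sum_{k>j}g(k-\tilde x)}{g(j+1-\tilde x)}\le C\ell_j\,.
\]
The cubic terms contribute $O(\EE(\Vert z\Vert_\infty\Sigma))$, which is $o(1/\Delta)$ by uniform integrability.
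By \eqref{eq} and \eqref{exp}, the terms in $N^{-1}$ contribute $O((k_*+\EE\Gamma)/N)=o(1/\Delta)$.

In the quadratic terms, \eqref{ui2} shows that $y$ is negligible and provides a summable bound for
$u^x-\ut$. So we may pass to the limit, again by uniform integrability. With $t_j=L^{j-\vartheta}$ and
$g_j=t_j\ee^{-t_j}$, we obtain
\[
\Delta(\EE m-\tilde m)\to\frac1{S(\vartheta)}\sum_{j\in\ZZ}\binom L2\frac{\ee^{-(L-2)t_j}g_j^2}{g_{j+1}}\sum_{k>j}g_k
=\frac1{S(\vartheta)}\sum_{k\in\ZZ}g_k\sum_{j<k}\frac{L-1}2\,t_j=\frac{S_2(\vartheta)}{2S(\vartheta)}\,.
\]
This completes the proof of Theorem~\ref{gauss}.

\subsection{Proof of Theorem~\ref{super} (the reflected limit)}

It suffices to study $V^N_t=\Delta(\xi_{t/(\Delta\eps)}-k_*)$. By \eqref{drift},
\[
V^N=P^N+K^N,\qquad P^N_t=V^N_0-t+M^N_t\,,\qquad K^N_t=\eps^{-1}\int_0^tI_{s/(\Delta\eps)}\,ds\,.
\]
The martingale $M^N$ has bracket rate $\sigma^2$ and jumps at most $\eps$. By Lemma~\ref{pos},
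\begin{equation}\label{palm}
\eps^{-1}\EE\bigl(I_0\,|V^N_0|\bigr)\le C\Delta\to0\,.
\end{equation}

Let $\varphi_N(u)=\EE\exp(iuV^N_0)$. We apply stationarity to $\exp(iuV^N)$, and use
$\EE I=\eps$, \eqref{sig} and \eqref{palm}. This gives $iu-(iu+u^2)\varphi_N(u)\to0$.
Hence $V^N_0$ converges in law to an exponential variable $V_0$ with mean $1$, and
$P^N\Rightarrow(V_0-t+\sqrt2B_t)_{t\ge0}$ with $B$ independent of $V_0$.
Let $\bar K^N_t=\sup_{s\le t}(-P^N_s)^+$. By continuity of the reflection map, it remains to show that
$\sup_{[0,T]}|K^N-\bar K^N|\to0$ in probability. Let $\delta>0$.

By stationarity, the time spent by $V^N$ below $-\delta$ during $[0,T]$ tends to $0$ in mean. Since $K^N$ is
nondecreasing, $V^N_s\le V^N_t+P^N_s-P^N_t$ for $s\le t$. The limit of $P^N$ is continuous. So, outside an event of
arbitrarily small probability, a visit below $-2\delta$ would force either $V^N_0<-\delta$ or a stay of fixed
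positive length below $-\delta$. Therefore $\inf_{[0,T]}V^N\ge-2\delta$ with probability tending to $1$,
and then $K^N\ge\bar K^N-2\delta$ on $[0,T]$.

Conversely, at any time $s\le t$ with $V^N_s\le\delta$ we have $K^N_s\le\bar K^N_t+\delta$. After the last such time,
or after time $0$ if there is none, $K^N$ increases by at most $\delta^{-1}\int_0^T|V^N|\,dK^N$.
This tends to $0$ in mean by \eqref{palm}, which completes the proof.

\subsection{Proof of Corollary~\ref{range} (the exact range)}

Passing to subsequences, we may assume that $\rho$ converges in $(0,1]$, that $\Delta$ converges in
$[0,\infty]$, and that $\tilde x-\lfloor\tilde x\rfloor$ converges. If $\rho\to1$, we recenter all sequences at
$\lfloor\tilde x\rfloor$, which is an isometric embedding of $\ell_1$ into $\ell_1(\ZZ)$.

If $\Delta\to\infty$, then $\sqrt\eps Z^N_{\cdot/\eps}$ has a Gaussian limit in the $\ell_1$-valued Skorokhod space.
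This follows from Theorem~\ref{light}~(b) with $w(k)=k^2$ if $\lim\rho<1$, and from Theorem~\ref{gauss} otherwise.
The limit depends only on the sequence of loads. In particular (i) implies (iii).

The processes $\sqrt\eps Z^{[\rho]}_{\cdot/\eps}$ converge to this same limit, whatever the behavior of $\Delta$.
Indeed, by Theorem~\ref{light} we can choose for each $N$ a size $N'\ge N/\eps$ such that the network of
size $N'$ and load $\rho$ is within $1/N$ of this process in Prokhorov distance. The previous paragraph applies
to these larger networks. Thus (i) implies (ii). Moreover (ii) implies that $\sqrt\Delta(m^N_0-\tilde m)$ has a
Gaussian limit.

If $\Delta\to\Delta_\infty\in(0,\infty)$, then by Theorem~\ref{crit} the limit law of $m^N_0-\tilde m$ has a density and
is not Gaussian. If $\Delta\to0$, then $\tilde m=\log_LN+O(\log(1/\Delta))$, and Theorem~\ref{super} shows that
$\sqrt\Delta(m^N_0-\tilde m)\to\infty$ in probability. In both cases (ii) and (iii) fail.

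\end{document}
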